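\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.74,0.77}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\ind}{\mathsf 1}
\newcommand{\f}{\textsc{f}}
\newcommand{\cF}{\mathcal F}
\newcommand{\rc}{\mathrm c}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\oK}{\overline K}

\begin{document}

\title[Critical curves for general renewals and disorder]
{Pinning and Copolymer Models at Weak Coupling: the Critical Curves for General Renewals and General Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
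\keywords{Pinning model, copolymer model, critical curve, fractional moments, rare stretches, heavy tails}
\subjclass{Primary: 82B44; Secondary: 82D60, 60K35}

\begin{abstract}
We determine the weak coupling asymptotics of the quenched critical point of the pinning and copolymer models for every aperiodic renewal that obeys the weak law of large numbers. The return law need not be regular or have a finite mean, and the disorder may be heavy-tailed or diluted. A single formula covers all cases. It contains the theorem of Berger, Caravenna, Poisat, Sun and Zygouras for regularly varying return laws with exponent $\alpha>1$. It also shows that the critical slope is not determined by the tail of the return time, and that it may fail to exist when the mean is finite.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure the influence of disorder on a phase transition is to ask how far a small amount of it moves the critical point. Precise answers are known for two polymer models, surveyed in \cite{G,dH}.
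\begin{itemize}
\item A \emph{pinned polymer} collects a random charge each time it touches a defect line.
\item A \emph{copolymer} lies near an interface between two solvents, and collects a random charge for each monomer placed in the lower solvent.
\end{itemize}
In both models, a bias added to the charges drives a localization transition. Berger, Caravenna, Poisat, Sun and Zygouras \cite{BCPSZ} located this transition at weak coupling when the excursion law is regularly varying with exponent $\alpha>1$ and the charges are small multiples of a variable with exponential moments. We remove both hypotheses, and find that the answer changes when either one fails.

\subsection{Review of the models}
Let $\tau=\{0=\tau_0<\tau_1<\cdots\}$ be a recurrent renewal process on the integers, with law $\P$ and return law $K(n)=\P(\tau_1=n)$. Throughout, $K$ is aperiodic and $K(1)<1$. Except in Proposition~\ref{p:counter}, we assume that
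\begin{equation}\label{e:A}
m(x):=\E[\tau_1\wedge x]\quad\text{is slowly varying as }x\to\infty .
\end{equation}
This is equivalent to the weak law of large numbers: $\tau_n/a_n\to1$ in probability for some constants $a_n$ \cite[\S8.8]{BGT}. It holds whenever $\mu:=\E[\tau_1]<\infty$. Under the customary assumption
\begin{equation}\label{e:RV}
K(n)=\varphi(n)\,n^{-1-\alpha},\qquad \varphi\text{ slowly varying},
\end{equation}
which we do not make, it holds exactly when $\alpha\ge1$.

For the pinning model, set $\delta_n=\ind_{\{n\in\tau\}}$. For the copolymer, toss an independent fair coin for each excursion $(\tau_{k-1},\tau_k]$, and let $\delta_n\in\{0,1\}$ be the outcome for the excursion that contains $n$. Excursions with outcome $1$ are called negative, and the others positive. The charges $\eta,\eta_1,\eta_2,\dots$ are i.i.d.\ and integrable, with law $\bbP$. The free and constrained partition functions are
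\[
Z_N=\E\Big[e^{\sum_{n=1}^N(\eta_n+h)\delta_n}\Big],\qquad
Z^\rc_N=\E\Big[e^{\sum_{n=1}^N(\eta_n+h)\delta_n}\ind_{\{N\in\tau\}}\Big].
\]
The free energy and the critical point are
\[
\f(h)=\lim_{N\to\infty}\frac1N\log Z_N^\rc,\qquad h_c=h_c(\eta)=\inf\{h:\ \f(h)>0\}.
\]
The limit exists a.s.\ and in $L^1(\bbP)$ by superadditivity, and is non-decreasing in $h$ and in the charges.

The standard models are built from a variable $\omega$ with mean $0$ and variance $1$, such that $\Lambda(t)=\log\bbE[e^{t\omega}]$ is finite near $0$. In the notation of \cite{BCPSZ}, their critical curves are
\[
h_c^{\rm pin}(\beta)=h_c\big(\beta\omega-\Lambda(\beta)\big),\qquad
h_c^{\rm cop}(\lambda)=\frac1{2\lambda}\,h_c\big(-2\lambda\omega-\Lambda(-2\lambda)\big).
\]
Both are measured from the annealed critical point.

\subsection{The main results}
We first recall what is known under \eqref{e:RV}. For the copolymer with $\alpha\in(0,1)$, the critical curve has a slope at the origin, defined through a continuum model \cite{BdH,CG}. An analogous result holds for pinning with $\alpha\in(\frac12,1)$ \cite{CTT}; see \cite{AZ,DGLT} for the order of magnitude and \cite{BL} for $\alpha=\frac12$. For $\alpha>1$, the main result of \cite{BCPSZ} is
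\begin{equation}\label{e:old}
\lim_{\lambda\downarrow0}\frac{h_c^{\rm cop}(\lambda)}{\lambda}
=\lim_{\beta\downarrow0}\frac{\mu\,h_c^{\rm pin}(\beta)}{\beta^2}=\frac{\alpha}{2(1+\alpha)} .
\end{equation}
The copolymer value had been conjectured by Bolthausen, den Hollander and Opoku \cite{BdHO}, who proved the upper bound. Berger and Poisat \cite{BP} treated correlated Gaussian charges, and their result includes $\alpha=1$ when $\mu<\infty$. For pinning with weights in the domain of attraction of a $\gamma$-stable law, $\gamma\in(1,2)$, and $\alpha\ge1$, Lacoin and Sohier \cite{LS} proved that $h_c=\beta^{\gamma+o(1)}$.

For a general $K$, the role of $1/(1+\alpha)$ is taken by an exponent that depends on a length scale $\ell\in\mathbb N$. Define
\begin{equation}\label{e:zeta}
w_j=\frac{\ell}{m(\ell)}\,\P\big(j\ell<\tau_1\le(j+1)\ell\big),\qquad
\zeta_\ell=\inf\Big\{\theta\in(0,1]:\ \sum_{j\ge1}w_j^\theta\le1\Big\}.
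\end{equation}
Note that $\sum_{j\ge1}w_j\le1$. Roughly, $w_j$ is the probability of leaving a block of length $\ell$ by a jump of $j$ blocks, and $\zeta_\ell$ measures how many different blocks such jumps can reach.

\begin{theorem}\label{t:cop}
For the standard copolymer, and any choice of $\ell\asymp\lambda^{-2}$,
\[
\frac{h_c^{\rm cop}(\lambda)}{\lambda}=\frac{1-\zeta_\ell}{2}+o(1)\qquad\text{as }\lambda\downarrow0 .
\]
\end{theorem}

\begin{theorem}\label{t:pin}
For the standard pinning model, and any choice of $\ell$ with $\beta^2\ell\asymp m(\ell)^2$,
\[
h_c^{\rm pin}(\beta)\sim\frac{1-\zeta_\ell}{2}\,\frac{\beta^2}{m(\ell)}\qquad\text{as }\beta\downarrow0 .
\]
\end{theorem}

Here $\asymp$ means that the ratio stays bounded away from $0$ and $\infty$. In Theorem~\ref{t:pin} one can take the least $\ell$ with $\beta^2\ell\ge m(\ell)^2$. The next statement evaluates the exponent.

\begin{proposition}\label{p:zeta}
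Let $\alpha=\sup\{a:\E[\tau_1^a]<\infty\}\in[1,\infty]$.
\begin{enumerate}
\item[(i)] One always has $\limsup_{\ell\to\infty}\zeta_\ell\le\frac1{1+\alpha}\le\frac12$.
\item[(ii)] If $K(n)=n^{-1-\alpha+o(1)}$, or $K$ is non-increasing, or $K$ is the return law of a reversible Markov chain, then $\zeta_\ell\to\frac1{1+\alpha}$.
\item[(iii)] Let $1<\alpha<\infty$, let $b\ge2$ be an integer, and let $K$ be carried by the $b$-th powers, with $K(k^b)$ proportional to $k^{-1-b\alpha}$. Then $\P(\tau_1>n)\sim c\,n^{-\alpha}$, but $\zeta_\ell\to\frac1{2+b(\alpha-1)}$.
\item[(iv)] There is a law $K$ with $\mu<\infty$, $\liminf\zeta_\ell=0$ and $\limsup\zeta_\ell=\frac12$.
\end{enumerate}
\end{proposition}

By (i), for every law with finite mean, all limit points of the two ratios in \eqref{e:old} lie in $[\frac14,\frac12]$. By (iv), a single law can attain both endpoints. By (ii), formula \eqref{e:old} holds for every aperiodic, positive recurrent, reversible chain. By (iii), it can fail if \eqref{e:RV} is weakened to a condition on the tail: for $\alpha=b=2$ the slope is $\frac38$ instead of $\frac13$. As an example with infinite mean, $K(n)\sim c\,n^{-2}$ gives $h_c^{\rm cop}(\lambda)\sim\lambda/4$ and $h_c^{\rm pin}(\beta)\sim\beta^2/(8c\log\frac1\beta)$.

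Both theorems are cases of a result for general charges. Given $\ell$, set
\[
\rho=\begin{cases}1/m(\ell)&\text{(pinning)},\\ 1/2&\text{(copolymer)},\end{cases}
\qquad X=\rho\,(e^\eta-1),\qquad
H(\theta)=\frac{1-\bbE[(1+X)^\theta]}{\rho\,\theta},
\]
with $H(0)=-\rho^{-1}\bbE\log(1+X)$.

\begin{theorem}\label{t:main}
In either model, consider a sequence of laws of $\eta$ with $\bbE|\eta|\to0$, and a sequence of integers $\ell\to\infty$. Suppose that, for some $p\in(\limsup\zeta_\ell,1]$,
\begin{equation}\label{e:B}
\bbE\big[X^2\wedge|X|^p\big]+\big|\bbE[X\wedge1]\big|=O(1/\ell).
\end{equation}
Then
\[
h_c=H(\zeta_\ell)+o\Big(\frac1{\rho\ell}\Big).
\]
\end{theorem}

When $h$ is measured from the annealed critical point, condition \eqref{e:B} only serves to fix $\ell$, and places no restriction on the charges.

\begin{corollary}\label{c:norm}
In either model, consider any sequence of laws with $\bbE[e^\eta]=1$ and $0<\bbE|\eta|\to0$. Let $\ell$ be the least integer with $\ell\,\bbE[X^2\wedge|X|]\ge1$. Then
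\[
h_c\sim H(\zeta_\ell).
\]
\end{corollary}

Theorem~\ref{t:main} also applies to weights $e^\eta$ with infinite mean. The next result gives the sharp constant for the model of \cite{LS} with $\alpha\ge1$, and extends to $\gamma<1$.

\begin{corollary}\label{c:stable}
Let $e^\eta=1+\beta\omega$, where $\beta\in(0,1)$, $\omega\ge-1$ and $\bbP(\omega>x)\sim x^{-\gamma}$ with $\gamma\in(0,1)\cup(1,2)$. If $\gamma>1$, assume that $\bbE[\omega]=0$. Let $\ell$ be the least integer with $\ell(\rho\beta)^\gamma\ge1$. If $\zeta_\ell\to\zeta<\gamma$, then in either model
\[
h_c\sim-\frac{\Gamma(1-\gamma)\,\Gamma(\gamma-\zeta)}{\Gamma(1-\zeta)}\,\rho^{\gamma-1}\beta^\gamma\qquad\text{as }\beta\downarrow0 .
\]
For the pinning model with \eqref{e:RV} and $\gamma<\zeta=\frac1{1+\alpha}$, one has $h_c=-\infty$.
\end{corollary}

The last assertion shows that the order $p$ in \eqref{e:B} cannot be taken below $\zeta$. Our results say nothing about \eqref{e:RV} with $\alpha<1$. In fact, hypothesis \eqref{e:A} cannot be dropped from Theorem~\ref{t:cop}, however $\zeta_\ell\in[0,1]$ is defined.

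\begin{proposition}\label{p:counter}
There is an aperiodic probability law $K$, not satisfying \eqref{e:A}, for which $\limsup_{\lambda\downarrow0}h_c^{\rm cop}(\lambda)/\lambda\ge1$.
\end{proposition}

\subsection{Organization and main ideas}
Section~\ref{s:prelim} contains renewal estimates and reduces Theorem~\ref{t:main} to two bounds on $h_c$. These are proved for the pinning model in Sections~\ref{s:pl} and~\ref{s:pu}, and for the copolymer in Sections~\ref{s:cl} and~\ref{s:cu}. The other statements are derived in Section~\ref{s:cons}.

On the scale $\ell$, the variables $\delta_n$ average out, and $Z_N$ is close to $e^{\rho hN}\prod_{n\le N}(1+X_n)$. A product of this kind also governs the wetting of the lattice free field \cite{GL}. The value $h=H(\theta)$ is where the $\theta$-th moment of this product starts to grow. The task is to show that the relevant order is $\theta=\zeta_\ell$.

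The lower bound uses fractional moments and coarse graining \cite{T08,DGLT,GLT,T09}, with the sharp balance between energy and entropy introduced in \cite{BCPSZ}. We tilt the disorder by a power of the above product. We also attach a weight to the point where the renewal enters a block, so that no constant is lost between consecutive blocks.

The upper bound in \cite{BCPSZ} comes from the smoothing inequality \cite{GT,CdH}, which needs a pointwise lower bound on $K$. We use instead a rare stretch strategy, in the spirit of \cite{BG}, that inspects only the places which $K$ can reach. It is combined with a localization criterion at a stopping time, a variant of an idea in \cite[\S3]{CGG}. The cost of an unsuccessful attempt must stay bounded, although the charges can be very negative and $\rho$ can tend to $0$. We obtain this in Lemma~\ref{l:stop}, by showing that the number of sites which the polymer is nearly forced to visit is controlled by the quadratic variation of the partition function.

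\section{Preliminaries}\label{s:prelim}

Limits and the symbols $o,O$ refer to a sequence along which $\ell\to\infty$. Constants $c,C$ do not depend on the position in that sequence. We write $W=e^\eta$, $\oK(n)=\P(\tau_1>n)$ and $u(n)=\P(n\in\tau)$. Note that $\rho^2\ell\to\infty$, and that $\rho\le\rho_0:=1/m(2)<1$ for $\ell\ge2$, so that $X\ge-\rho_0$. Since $m(n)-m(n/2)\ge\frac n2\oK(n)$, assumption \eqref{e:A} gives
\begin{equation}\label{e:tail}
n\oK(n)=o(m(n)),\qquad\text{and hence}\qquad\sum_{j\ge1}w_j\to0 .
\end{equation}
We also use Potter's bound \cite[Theorem~1.5.6]{BGT}: for every $\eps>0$, $m(y)/m(x)\le C_\eps(y/x)^\eps$ when $y\ge x\ge1$.

\subsection{Renewal estimates}
Uchiyama \cite{U} proved a pointwise renewal theorem under \eqref{e:A}. An averaged form is enough here, and it has a short proof.

\begin{lemma}\label{l:ren}
The function $\Phi(z)=(1-z)\sum_{n\ge0}u(n)z^n$ is bounded on $\{|z|<1\}$. For every $t>0$,
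\[
\sum_{n\le t\ell}\big(m(\ell)u(n)-1\big)^2=o(\ell).
\]
\end{lemma}

\begin{proof}
We have $1/\Phi(z)=(1-\E[z^{\tau_1}])/(1-z)=\sum_{n\ge0}\oK(n)z^n$. Let $N=\lceil|1-z|^{-1}\rceil$, and recall that $m(N)=\sum_{n<N}\oK(n)$. Abel summation over $n\ge N$ and \eqref{e:tail} give, as $z\to1$,
\[
\Big|\frac1{\Phi(z)}-m(N)\Big|\le|1-z|\sum_{n<N}n\oK(n)+\frac{2\oK(N)}{|1-z|}=o(m(N)).
\]
By aperiodicity, $\E[z^{\tau_1}]\ne1$ on the closed disc except at $z=1$. So $|\Phi(z)|\le C/m(N)\le C$ on the open disc.

Take $z=e^{(-1+is)/\ell}$ with $|s|\le\pi\ell$, so that $\ell|1-z|\asymp1+|s|$. By Parseval's identity,
\[
\sum_{n\ge0}\big(m(\ell)u(n)-1\big)^2e^{-2n/\ell}\le C\ell\int_{-\pi\ell}^{\pi\ell}\frac{|m(\ell)\Phi(z)-1|^2}{1+s^2}\dd s .
\]
The numerator tends to $0$ for each $s$, and is at most $C(1+|s|)^{1/2}$ by Potter's bound. The claim follows by dominated convergence.
\end{proof}

In particular $\sum_{n\le t\ell}u(n)=O(\ell/m(\ell))$. A union bound and \eqref{e:tail} then show that, for all $t,\eps>0$,
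\begin{equation}\label{e:nolong}
\P\big(\text{some excursion starting in $[0,t\ell]$ is longer than $\eps\ell$}\big)\to0 .
\end{equation}

Call a sequence of random variables $Y$ \emph{negligible} if $\E[e^{xY}]\to1$ for every real $x$. Equivalently, $Y\to0$ in probability and $\limsup\E[e^{x|Y|}]<\infty$ for every $x$. This implies that $e^Y\to1$ in $L^2$. The property is preserved by sums, by multiplication by bounded sequences, and by changes of measure with bounded density.

\begin{lemma}\label{l:lln}
Let $\delta'$ be an independent copy of $\delta$. In either model, for any sequence $N=O(\ell)$, the variables
\[
R_N=\frac1{\rho\ell}\sum_{n=1}^N(\delta_n-\rho),\qquad
Q_N=\frac1{\rho^2\ell}\sum_{n=1}^N(\delta_n-\rho)(\delta'_n-\rho)
\]
are negligible.
\end{lemma}

Since the sequence $N$ is arbitrary, the limits deduced from this lemma are uniform over $N\le t\ell$.

\begin{proof}
If $R'_N$ denotes $R_N$ computed from $\delta'$, then
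\begin{equation}\label{e:overlap}
\frac1{\rho^2\ell}\sum_{n=1}^N\delta_n\delta'_n=\frac N\ell+Q_N+R_N+R'_N .
\end{equation}
For the pinning model, let $L_1=\sum_{n=1}^N\delta_n$ and $L_2=\sum_{n=1}^N\delta_n\delta_n'$. It suffices to show that $L_i/(\rho^i\ell)-N/\ell$ is negligible for $i=1,2$. Fix $x\ne0$ and put $y=e^{x/(\rho^i\ell)}-1\sim x/(\rho^i\ell)$. Then
\[
\E\big[e^{xL_i/(\rho^i\ell)}\big]=\sum_{k\ge0}y^k\sum_{0=n_0<n_1<\dots<n_k\le N}\ \prod_{j=1}^ku(n_j-n_{j-1})^i .
\]
Lemma~\ref{l:ren} gives $\sum_{n\le N}|u(n)^i-\rho^i|=o(\rho^i\ell)$, so the $k$-th term equals $(xN/\ell)^k/k!+o(1)$. For large $\ell$ and all $k$, its modulus is at most
\[
e^{4|x|N/\ell}\Big(|y|\sum_{n=1}^Nu(n)^ie^{-4|x|n/\ell}\Big)^k\le C2^{-k}.
\]
Hence the sum equals $e^{xN/\ell}+o(1)$.

For the copolymer, $R_N$ and $Q_N$ are bounded. Given $\tau$ and $\delta'$, each is a sum of independent centered terms, one per excursion. The conditional variance is at most $CN/\ell^2$ times the length of the longest excursion starting in $[0,N]$. This tends to $0$ in probability by \eqref{e:nolong}.
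\end{proof}

\subsection{Reduction to two bounds}
It is enough to prove Theorem~\ref{t:main} along subsequences. We therefore assume, until the end of Section~\ref{s:cu}, that its hypotheses hold and that $\zeta_\ell\to\zeta<p$.

\begin{lemma}\label{l:dich}
If $\theta>\zeta$, then $\sum_jw_j^\theta\to0$. If $0<\theta<\zeta$, there are positive numbers $w\to0$ such that $|\{j\ge1:w_j\ge w\}|\ge w^{-\theta}$ for large $\ell$.
\end{lemma}

\begin{proof}
Let $w_*=\max_{j\ge1}w_j$, which tends to $0$, and fix $\theta'$ strictly between $\theta$ and $\zeta$. In the first case, $\sum_jw_j^\theta\le w_*^{\theta-\theta'}$ for large $\ell$. In the second case, if no $w\in(0,w_*]$ had the required property, then
\[
\sum_jw_j^{\theta'}=\int_0^{w_*}\theta'w^{\theta'-1}|\{j:w_j\ge w\}|\dd w\le\frac{\theta'w_*^{\theta'-\theta}}{\theta'-\theta} .
\]
For large $\ell$ this is less than $1$, contradicting $\theta'<\zeta_\ell$.
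\end{proof}

Write $\rho H(\theta)=-\bbE[f_\theta(X)]$, where $f_\theta(x)=\int_0^{\log(1+x)}e^{\theta y}\dd y$. For $p'<p$ we have, uniformly in $\theta\in[0,p']$ and $x\ge-\rho_0$,
\[
|f_\theta(x)-x\wedge1|+|\partial_\theta f_\theta(x)|\le C\,(x^2\wedge|x|^p).
\]
By \eqref{e:B}, the functions $\theta\mapsto\rho\ell H(\theta)$ are uniformly bounded and uniformly Lipschitz on $[0,p']$. Theorem~\ref{t:main} thus follows from the next two statements, by letting $\theta\to\zeta$ and $\kappa\downarrow0$.

\begin{proposition}\label{p:low}
Let $\zeta<\theta<p$, $\kappa>0$ and $h=H(\theta)-\kappa/(\rho\ell)$. Then $\f(h)\le0$ for large $\ell$.
\end{proposition}

\begin{proposition}\label{p:up}
Let $\theta=0$ or $0<\theta<\zeta$. Let $\kappa>0$ and $h=H(\theta)+\kappa/(\rho\ell)$. Then $\f(h)>0$ for large $\ell$.
\end{proposition}

\section{On the Pinning Model: Lower Bound}\label{s:pl}

We prove Proposition~\ref{p:low}. By Jensen's inequality, it suffices to show that $\sup_n\bbE[(Z^\rc_{n\ell})^\theta]<\infty$ for large $\ell$. Steps 1 to 3 are valid in both models.

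\medskip\noindent\textbf{STEP 1: coarse graining.}
Let $I_j=((j-1)\ell,j\ell]$, and let $\hat x=\ell\lceil x/\ell\rceil$ be the right end of the block that contains $x$. Set $\sigma_0=0$, and let $\sigma_{i+1}$ be the first renewal point larger than $\hat\sigma_i$. For $J=\{j_1<\dots<j_k\}\subset\mathbb N$, set $j_0=0$ and
\[
I_J=\bigcup_{j\in J}I_j,\qquad E_J=\{\sigma_i\in I_{j_i}\text{ for }1\le i\le k\},\qquad
Z_J=\E\Big[e^{\sum_{n\in I_J}(\eta_n+h)\delta_n};E_J\Big].
\]

\medskip\noindent\textbf{STEP 2: change of measure.}
Define $a=\bbE[(1+X)^{\theta-1}]$ and $s=\bbE[(1+X)^\theta]$. Both are $1+O(1/\ell)$ by \eqref{e:B}. Define $h'$ by
\[
e^{h'}=\frac{e^h}{a}\,\bbE\big[W(1+X)^{\theta-1}\big]=e^h\Big(1+\frac{s-a}{\rho a}\Big).
\]
Then $\rho h'=\rho h+s-a+o(1/\ell)=O(1/\ell)$. Let $\Pi=\prod_{n\in I_J}(1+X_n)$ and $D=(a^\theta s^{1-\theta})^\ell$. H\"older's inequality gives
\begin{equation}\label{e:holder}
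\bbE[Z_J^\theta]\le\bbE[Z_J\Pi^{\theta-1}]^\theta\,\bbE[\Pi^\theta]^{1-\theta}
=D^k\,\E\Big[e^{h'\sum_{n\in I_J}\delta_n};E_J\Big]^\theta .
\end{equation}
We have $D=O(1)$, and since $s-1=-\theta\rho H(\theta)$,
\begin{equation}\label{e:balance}
\log D+\theta\rho\ell h'=\ell\,(s-1+\theta\rho h)+o(1)=-\theta\kappa+o(1).
\end{equation}
Moreover $a^\theta s^{1-\theta}\ge1$, again by H\"older's inequality. So $D\ge1$, and \eqref{e:balance} shows that $h'<0$ for large $\ell$.

\medskip\noindent\textbf{STEP 3: the renewal estimate.}
Let $\psi(x)=e^{\rho h'(\hat x-x)}$, so that $c\le\psi\le1$. For the renewal started at $x$, let $\sigma$ be its first point larger than $\hat x$. For $d\ge1$ put
\[
q_d=\sup_x\E_x\Big[e^{h'\sum_{x<n\le\hat x}\delta_n}\,\frac{\psi(\sigma)}{\psi(x)}\,;\ \hat\sigma=\hat x+d\ell\Big].
\]
By Lemma~\ref{l:lln}, the exponential divided by $\psi(x)$ tends to $1$ in $L^1$. By \eqref{e:nolong}, $(\sigma-\hat x)/\ell\to0$ in probability. Both limits are uniform in $x$. Hence
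\[
q_1\le e^{\rho\ell h'}+o(1).
\]
For $d\ge2$, the event $\hat\sigma=\hat x+d\ell$ requires an excursion that starts in $[x,\hat x]$ and has length in $((d-1)\ell,(d+1)\ell]$. Hence
\[
q_d\le C\sum_{n\le\ell}u(n)\,\P\big((d-1)\ell<\tau_1\le(d+1)\ell\big)\le C(w_{d-1}+w_d).
\]
Together with \eqref{e:balance} and Lemma~\ref{l:dich}, these bounds give
\begin{equation}\label{e:sumq}
Dq_1^\theta\le e^{-\theta\kappa}+o(1),\qquad\sum_{d\ge2}Dq_d^\theta\to0 .
\end{equation}

Since $h'<0$, we can bound \eqref{e:holder} by keeping only the sites in $(\sigma_i,\hat\sigma_i]$, $0\le i<k$. Insert the product $\prod_{i<k}\psi(\sigma_{i+1})/\psi(\sigma_i)=\psi(\sigma_k)\ge c$, and use the renewal property at each $\sigma_i$. This yields
\begin{equation}\label{e:ZJ}
\bbE[Z_J^\theta]\le C\prod_{i=1}^kDq^\theta_{j_i-j_{i-1}} .
\end{equation}

\medskip\noindent\textbf{STEP 4: summation.}
In the pinning model, blocks without renewal points contribute no charge. Thus $Z^\rc_{n\ell}\le\sum_{J:\max J=n}Z_J$. By the subadditivity of $x\mapsto x^\theta$ and \eqref{e:ZJ},
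\[
\bbE[(Z^\rc_{n\ell})^\theta]\le C\sum_{k\ge1}\Big(\sum_{d\ge1}Dq_d^\theta\Big)^k .
\]
By \eqref{e:sumq}, the series converges for large $\ell$.\qed

\section{On the Pinning Model: Upper Bound}\label{s:pu}

We prove Proposition~\ref{p:up}. Let $\cF_n=\sigma(\eta_1,\dots,\eta_n)$; stopping times refer to this filtration. The shift of the charges by $n$ sites is denoted by $\Theta^n$, and $Z_N(E)$ is the partition function restricted to an event $E$.

\subsection{A localization criterion}

\begin{lemma}\label{l:crit}
Let $h\in\mathbb R$. If a bounded stopping time $T$ satisfies $\bbE\log Z_T>\bbE|\eta+h|$, then $\f(h)>0$.
\end{lemma}

\begin{proof}
Let $z_y$ be the contribution to $Z_T$ of the paths whose first renewal point larger than $T$ is $y$. Put $z=\sum_{y\le n_*}z_y$. For $n_*$ large, $\log z$ is integrable, and by monotone convergence we can fix $n_*$ such that $g:=\bbE\log z-\bbE|\eta+h|>0$. The ratio $z_y/z$ vanishes unless $T<y$, and is $\cF_{y-1}$-measurable.

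Define $G_0=1$ and
\begin{equation}\label{e:G}
G_k=\sum_{y\le n_*}z_y\,e^{\eta_y+h}\,G_{k-1}\circ\Theta^y .
\end{equation}
Jensen's inequality with the weights $z_y/z$, followed by independence, gives $\bbE\log G_k\ge g+\bbE\log G_{k-1}$. Hence $\bbE\log G_k\ge kg$.

Given the charges, a path determines its successive cutting points $y$. So $G_k$ counts each finite path at most once, and $G_k\le\sum_{N\le kn_*}Z_N^\rc$. If $\f(h)\le0$, it follows that $\limsup_kk^{-1}\log G_k\le0$ a.s. The variables $k^{-1}\log G_k$ are bounded above by the uniformly integrable sequence $k^{-1}(\log(kn_*+1)+\sum_{n\le kn_*}|\eta_n+h|)$. This contradicts $\bbE\log G_k\ge kg$.
\end{proof}

\subsection{The partition function on the scale $\ell$}
We first show that it is enough to prove Proposition~\ref{p:up} when
\begin{equation}\label{e:C}
\bbE[W]=1,\qquad\bbE[X^2]=O(1/\ell),\qquad\bbE|\eta|\to0 .
\end{equation}
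Replace $W$ by $W\wedge(1+A/\rho)$, that is, $X$ by $X\wedge A$. This lowers $\f$ and $|\eta|$. By \eqref{e:B} and $\theta<p$, it changes $\rho\ell H(\theta)$ by at most $\kappa/3$ if the constant $A\ge1$ is large. After this truncation, $\bbE[X^2]=O(1/\ell)$ and $b:=\bbE[W]-1=O(1/(\rho\ell))$.

Next, replace $W$ by $\widetilde W=W/(1+b)$ and $h$ by $h+\log(1+b)$, which leaves the model unchanged. The difference $\widetilde X-X=-b(X+\rho)/(1+b)$ is $o(\ell^{-1/2})$ in $L^2$. The function $r(x)=x-f_\theta(x)$ satisfies $|r'(x)|\le C|x|$ for $x\ge-\rho_0$. Therefore
\[
\rho\widetilde H(\theta)=\bbE[r(\widetilde X)]=\bbE[r(X)]+o(1/\ell)=\rho\big(H(\theta)+\log(1+b)\big)+o(1/\ell).
\]
So it suffices to prove the proposition for $\widetilde W$, with $\kappa/2$ in place of $\kappa$.

From now on we assume \eqref{e:C}. Then $H(\theta)\ge0$, so that $0\le h=O(1/(\rho\ell))$. Let $M_N$ be the partition function $Z_N$ at $h=0$. It is a martingale with mean one, and $Z_N\ge M_N$. Since $\operatorname{Var}W=O(1/(\rho^2\ell))$, Lemma~\ref{l:lln} and \eqref{e:overlap} give
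\begin{equation}\label{e:L2}
\bbE[M_N^2]=\E\Big[(1+\operatorname{Var}W)^{\sum_{n=1}^N\delta_n\delta_n'}\Big]=O(1)\qquad\text{for }N=O(\ell).
\end{equation}
Set
\[
\Pi_N=\prod_{n=1}^N(1+X_n),\qquad Y_N=e^{\rho hN}\Pi_N,\qquad E_N=\{\tau\cap(N,N+2\ell]\ne\emptyset\}.
\]
We have $\bbE[(1+X)^{-1}]=1+\bbE[X^2/(1+X)]=1+O(1/\ell)$. Thus $Y_N$, $1/Y_N$ and $1/\Pi_N$ have bounded means for $N=O(\ell)$.

\begin{lemma}\label{l:prod}
For every $t$, uniformly in $N\le t\ell$, the variables $M_N-\Pi_N$, $Z_N-Y_N$ and $Z_N(E_N)-Y_N$ tend to $0$ in $L^1(\bbP)$.
\end{lemma}

\begin{proof}
For $\delta,\delta'\in\{0,1\}$, write $W^\delta=1+X+(W-1)(\delta-\rho)$. This gives
\[
\bbE\Big[\frac{W^\delta W^{\delta'}}{1+X}\Big]=1+\chi(\delta-\rho)(\delta'-\rho),\qquad
\chi=\bbE\Big[\frac{(W-1)^2}{1+X}\Big]=O\Big(\frac1{\rho^2\ell}\Big).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{l:lln},
\[
\big(\bbE|M_N-\Pi_N|\big)^2\le\bbE\Big[\frac{M_N^2}{\Pi_N}\Big]-1\le\E\big[e^{\chi\rho^2\ell Q_N}\big]-1\to0 .
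\]
Next, $\bbE|Z_N-e^{\rho hN}M_N|\le e^{\rho hN}\E|e^{\rho\ell hR_N}-1|\to0$. Finally, the mean of $Z_N-Z_N(E_N)$ is $e^{\rho hN}\E[e^{\rho\ell hR_N}(1-\ind_{E_N})]$, which tends to $0$ by \eqref{e:nolong}.
\end{proof}

Convergence in $L^1$ does not control the negative part of $\log Z_N$. For this we stop the system early.

\begin{lemma}\label{l:stop}
Fix $t\in\mathbb N$ and $\eps_0>0$, and let $N=t\ell$. There is a stopping time $S\le N$ such that, for large $\ell$,
\[
\bbP(S<N)\le\eps_0,\qquad\bbE[(\log Z_S)_-]\le C,\qquad\bbE\log Z_S\ge\rho N\big(h-H(0)\big)-1 .
\]
\end{lemma}

\begin{proof}
For $\eps\in(0,1)$, let $S=N\wedge\min\{n:M_n<\eps\}$. On $\{M_S<\eps\}$, the conditional probability that $M_N\ge2\eps$ is at most $\frac12$. So, by Lemma~\ref{l:prod},
\begin{equation}\label{e:PS}
\bbP(S<N)\le2\bbP(M_N<2\eps)\le2\bbP(\Pi_N<3\eps)+o(1)\le C_t\,\eps+o(1).
\end{equation}

We now bound the amount by which $M_S$ falls below $\eps$. Consider the polymer measure with density $M_{k-1}^{-1}\prod_{1\le i<k}W_i^{\delta_i}$. Let $\pi_k$ and $\pi'_k$ be its probabilities of $\{k\in\tau\}$ and $\{k+1\in\tau\}$. They are $\cF_{k-1}$-measurable, and
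\begin{equation}\label{e:step}
M_k=M_{k-1}(1-\pi_k+\pi_kW_k).
\end{equation}
Let $d_0=1$ and $d_j=M_j-M_{j-1}$ for $j\ge1$. The identity
\[
\prod_{1\le i<k}W_i^{\delta_i}=1+\sum_{1\le j<k}(W_j-1)\,\delta_j\prod_{1\le i<j}W_i^{\delta_i}
\]
and the renewal property give $\E[\delta_n\prod_{1\le i<k}W_i^{\delta_i}]=\sum_{j=0}^{k-1}d_j\,u(n-j)$ for $n\ge k$. Consequently
\[
M_{k-1}(\pi_k'-\pi_k)=\sum_{j=0}^{k-1}d_j\,v(k-j),\qquad v(n):=u(n+1)-u(n).
\]
The series $\sum_{n\ge1}v(n)z^{n+1}=\Phi(z)-1-(u(1)-1)z$ is bounded on the unit disc by Lemma~\ref{l:ren}. By Parseval's identity, convolution with $(v(n))_{n\ge1}$ is bounded on square-summable sequences. Using \eqref{e:L2}, we obtain
\begin{equation}\label{e:QV}
\bbE\sum_{k=1}^NM_{k-1}^2(\pi_k-\pi_k')^2\le C\,\bbE\sum_{j=0}^Nd_j^2=C\,\bbE[M_N^2]=O(1).
\end{equation}

Let $c_0=(1-K(1))/3$. Since $\pi_k'\le K(1)\pi_k+1-\pi_k$, the inequality $\pi_k>1-c_0$ implies $\pi_k-\pi_k'\ge c_0$. Also $M_{k-1}\ge\eps$ for $k\le S$. By \eqref{e:QV}, the expected number of $k\le S$ with $\pi_k>1-c_0$ is therefore $O(\eps^{-2})$. Define
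\[
\Delta=\sum_{k=1}^N\ind_{\{k\le S,\ \pi_k>1-c_0\}}\,|\eta_k| .
\]
The $k$-th indicator is $\cF_{k-1}$-measurable, so $\bbE[\Delta]\le C\eps^{-2}\bbE|\eta|\to0$. The last factor in \eqref{e:step} is at least $1-\pi_k$, and at least $W_k\wedge1$. Hence $\log M_S\ge\log(c_0\eps)-\Delta$. As $Z_S\ge M_S$, we get
\[
\log Z_S\ge\log(Z_S\vee c_0\eps)-\Delta .
\]
This proves the bound on $\bbE[(\log Z_S)_-]$.

The function $x\mapsto\log(x\vee c_0\eps)$ is Lipschitz, so Lemma~\ref{l:prod} gives
\[
\bbE\log Z_S\ge\bbE[\log Y_N;S=N]-\bbP(S<N)\,|\log(c_0\eps)|-o(1).
\]
Now $\bbE\log Y_N=\rho N(h-H(0))$. Moreover $\log Y_N$ is bounded in $L^2$, because $Y_N$ and $1/Y_N$ have bounded means. In view of \eqref{e:PS}, the remaining two claims follow by taking $\eps$ small.
\end{proof}

\subsection{Favorable stretches}
For a probability $\nu$ on $\{1,\dots,2\ell\}$, let $Z^\nu_N$ be the partition function of the delayed renewal whose first point has law $\nu$.

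\begin{lemma}\label{l:stretch}
Suppose that $\theta>0$, and fix $\theta_1\in(\theta,1)$. There are an integer $t\ge3$ and numbers $B=B(\ell)\in[4,C]$ such that, for large $\ell$,
\[
\bbP\big(Z^\nu_{kt\ell}\ge B^k\big)\ge B^{-\theta_1k}\qquad\text{for all $k\ge1$ and all $\nu$.}
\]
\end{lemma}

\begin{proof}
Let $N=t\ell$. Given the first point $y$, the partition function is $e^{\eta_y+h}$ times an independent copy of $Z_{N-y}$, and $\bbE|e^{\eta+h}-1|\to0$ by \eqref{e:C}. Thus Lemma~\ref{l:prod} gives, uniformly in $\nu$,
\begin{equation}\label{e:nu}
\bbE\big|Z_N^\nu(E_N)-Y'Y''\big|\to0,\qquad
Y'=\sum_y\nu(y)\frac{Y_{2\ell}}{Y_y},\quad Y''=\frac{Y_N}{Y_{2\ell}} .
\end{equation}
The factors $Y'$ and $Y''$ are independent. By convexity, $\bbE[1/Y']\le C_0$, with $C_0\ge1$ independent of $\nu$ and $t$. Hence $\bbP(Y'\ge1/(2C_0))\ge\frac12$.

By the choice of $h$,
\[
\bbE[(Y'')^\theta]=\big(e^{\theta\rho h}(1-\theta\rho H(\theta))\big)^{(t-2)\ell}\to e^{\theta\kappa(t-2)} .
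\]
If we had $\bbP(Y''\ge x)<32C_0x^{-\theta_1}$ for all $x\ge32C_0$, this moment would be bounded by a constant independent of $t$. So we can fix $t$ such that, for large $\ell$, there is $x\ge32C_0$ with $\bbP(Y''\ge x)\ge32C_0x^{-\theta_1}$. Markov's inequality and $\theta_1<1$ show that $x=O(1)$. With $B=x/(8C_0)$,
\begin{equation}\label{e:4B}
\bbP(Y'Y''\ge4B)\ge16C_0x^{-\theta_1}\ge2B^{-\theta_1}.
\end{equation}
Since $B$ is bounded, \eqref{e:nu} yields $\bbP(Z^\nu_N(E_N)\ge B)\ge B^{-\theta_1}$ for large $\ell$ and all $\nu$.

Let $\nu'$ be the law of the distance from $N$ to the first renewal point larger than $N$, under the polymer measure associated with $Z_N^\nu(E_N)$. It is $\cF_N$-measurable and carried by $\{1,\dots,2\ell\}$. We have
\[
Z^\nu_{(k+1)N}\ge Z_N^\nu(E_N)\cdot Z_{kN}^{\nu'}\circ\Theta^N,
\]
where the shift does not act on $\nu'$. The claim follows by induction on $k$.
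\end{proof}

\subsection{Completing the proof}\label{s:complete}
Recall that $\bbE|\eta+h|\to0$. If $\theta=0$, Lemma~\ref{l:stop} gives $\bbE\log Z_S\ge\kappa t-1$, and Lemma~\ref{l:crit} applies once $t\ge2/\kappa$.

Now let $0<\theta<\zeta$. Fix $\theta<\theta_1<\theta_2<\zeta$, and $a>1$ with $a\theta_1<\theta_2$. We construct a bounded stopping time $T$ with $\bbE\log Z_T\to\infty$.

\medskip\noindent\textbf{STEP 1: the first block.}
Let $V=\frac{m(\ell)}\ell\sum_{x=1}^\ell Z_x^\rc$, and let $V_0\le V$ be its value at $h=0$. By Lemma~\ref{l:ren}, $\bbE[V_0]\to1$. With $L=\frac{m(\ell)}\ell|\tau\cap[1,\ell]|$, and $L'$ the same quantity for a second copy,
\[
\bbE[V_0^2]\le\E\Big[LL'(1+\operatorname{Var}W)^{\sum_{n=1}^\ell\delta_n\delta'_n}\Big]=O(1),
\]
by Lemma~\ref{l:lln} and \eqref{e:overlap}. The Paley--Zygmund inequality gives $\bbP(V\ge\frac12)\ge2c_1$ for some $c_1>0$. Take $S$ from Lemma~\ref{l:stop}, with $t=1$ and $\eps_0=c_1$. The event $\mathcal G=\{S=\ell,\ V\ge\frac12\}\in\cF_\ell$ has probability at least $c_1$.

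\medskip\noindent\textbf{STEP 2: the targets.}
For $j\ge1$, consider the paths that have a renewal point in $[1,\ell]$ followed by an excursion with length in $(j\ell,(j+1)\ell]$. Their total weight up to time $j\ell$ is $Vw_j$, and this excursion ends in $(j\ell,(j+2)\ell]$. So there is an $\cF_\ell$-measurable probability $\nu_j$ on $\{1,\dots,2\ell\}$ such that
\begin{equation}\label{e:jump}
Z_{j\ell+n}\ge Vw_j\cdot Z_n^{\nu_j}\circ\Theta^{j\ell}\qquad\text{for all }n\ge0 .
\end{equation}

By Lemma~\ref{l:dich}, there is $w\to0$ such that at least $w^{-\theta_2}$ indices satisfy $w_j\ge w$. Take $t$ and $B$ from Lemma~\ref{l:stretch}, and let $k$ be the least integer with $B^k\ge w^{-a}$. Then $k=O(\log\frac1w)$ and $B^{-\theta_1k}\ge c\,w^{a\theta_1}$. Among the indices with $w_j\ge w$, choose $j_1<\dots<j_r$ in one residue class modulo $kt$, with $r\ge w^{-\theta_2}/(kt)$.

The intervals $(j_i\ell,(j_i+kt)\ell]$ are disjoint and lie to the right of $\ell$. Call $i<r$ \emph{successful} if $Z^{\nu_{j_i}}_{kt\ell}\circ\Theta^{j_i\ell}\ge B^k$. Given $\cF_\ell$, these events are independent. By Lemma~\ref{l:stretch}, the conditional probability that none occurs is at most
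\[
q:=\exp\big(-c\,w^{a\theta_1}(r-1)\big).
\]
Since $a\theta_1<\theta_2$, we have $q\log\frac1w\to0$.

\medskip\noindent\textbf{STEP 3: the stopping time.}
Outside $\mathcal G$, set $T=S$. On $\mathcal G$, set $T=(j_i+kt)\ell$ if $i$ is the first successful index, and $T=j_r\ell$ if there is none. This is a bounded stopping time, because $j_{r-1}+kt\le j_r$. On $\mathcal G$, \eqref{e:jump} gives $Z_T\ge\frac14w^{1-a}$ in case of success, and $Z_T\ge\frac14w$ otherwise. Therefore
\[
\bbE\log Z_T\ge-\bbE[(\log Z_S)_-]+\bbP(\mathcal G)\Big((a-1-aq)\log\frac1w-\log4\Big)\longrightarrow\infty .
\]
Lemma~\ref{l:crit} concludes the proof.\qed

\section{On the Copolymer Model: Lower Bound}\label{s:cl}

Only Step 4 of Section~\ref{s:pl} changes, because a block without renewal points now contributes its charges if it lies in a negative excursion. Here $1+X=(1+W)/2$. By concavity, $s\ge\frac12(1+\bbE[W^\theta])$, that is, $\bbE[W^\theta]\le1-\theta H(\theta)$. Since $h\le H(\theta)$,
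\begin{equation}\label{e:neg}
\bbE\big[(e^hW)^\theta\big]\le1 .
\end{equation}

On $E_J$, each index $i$ with $j_i-j_{i-1}\ge2$ corresponds to a gap $(j_{i-1}\ell,(j_i-1)\ell]$ that lies inside a single excursion. Split $Z_{n\ell}(E_J)$, where $n=\max J$, according to the signs of these excursions. Each term is at most $Z_J$ times the product of $e^hW_x$ over the sites $x$ of the negative gaps. This product is independent of $Z_J$, and its $\theta$-th moment is at most $1$ by \eqref{e:neg}. There are two signs for each gap, so \eqref{e:ZJ} gives
\[
\bbE[(Z^\rc_{n\ell})^\theta]\le C\sum_{k\ge1}\Big(Dq_1^\theta+2\sum_{d\ge2}Dq_d^\theta\Big)^k .
\]
By \eqref{e:sumq}, the series converges for large $\ell$. This proves Proposition~\ref{p:low}.\qed

\section{On the Copolymer Model: Upper Bound}\label{s:cu}

The reduction to \eqref{e:C} does not depend on the model. We run the rest of Section~\ref{s:pu} with $Z_N$ replaced by
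\[
Z_N^+=Z_N(\delta_{N+1}=0).
\]
This constraint ensures that no charge is collected between time $N$ and the next renewal point. Similarly, in $Z_N^\nu$ we impose $\delta_{N+1}=0$, and we set $\delta_n=0$ up to and including the first renewal point. We check the steps in order.

\medskip\noindent\emph{Lemma~\ref{l:crit}.}
The proof is the same, with the factor $e^{\eta_y+h}$ removed from \eqref{e:G}.

\medskip\noindent\emph{Lemma~\ref{l:prod}.}
The law $\P(\,\cdot\,|\,\delta_{N+1}=0)$ has density at most $2$, so \eqref{e:nolong} and Lemma~\ref{l:lln} remain valid under it. The proof of Lemma~\ref{l:prod} uses no other property of $\delta$. Hence $Z_N^+-\frac12Y_N$ and $Z_N^+(E_N)-\frac12Y_N$ tend to $0$ in $L^1$.

\medskip\noindent\emph{Lemma~\ref{l:stop}.}
Here we can take $S=N$. For an interval $I$, let $W_I=\prod_{n\in I}W_n$. Averaging over the signs and using $h\ge0$,
\[
Z_N^+\ge\frac12\,\E\Big[\prod_I\frac{1+W_I}2\Big],
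\]
where $I$ runs over the excursions contained in $(0,N]$. The inequality $\frac2{1+x}\le1-\frac{x-1}2+(x-1)^2$, valid for $x\ge0$, gives $\bbE[2/(1+W_I)]\le\bbE[W^2]^{|I|}$. By Jensen's inequality and \eqref{e:C},
\[
\bbE[1/Z_N^+]\le2\,\bbE[W^2]^N=O(1).
\]
This bounds $\bbE[(\log Z_N^+)_-]$. Since $\log x\ge\log(x\vee\eps)-\eps/x$, we also get
\[
\bbE\log Z_N^+\ge\bbE\log Y_N-\log2-C\eps-o(1),
\]
which is the required estimate when $\eps$ is small.

\medskip\noindent\emph{Lemma~\ref{l:stretch}.}
In \eqref{e:nu}, the product $Y'Y''$ is replaced by $\frac12Y'Y''$. On the event in \eqref{e:4B} this is at least $2B$, so the conclusion is unchanged. The induction works because of the constraint $\delta_{N+1}=0$.

\medskip\noindent\emph{Section~\ref{s:complete}.}
Step 1 is unchanged; the moments of $L$ are bounded by the pinning case of Lemma~\ref{l:lln}. In \eqref{e:jump} we require the long excursion to be positive, which costs a factor $\frac12$. The constants $\frac14$ in Step 3 allow for this.

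\medskip
This proves Proposition~\ref{p:up} for the copolymer, and completes the proof of Theorem~\ref{t:main}.\qed

\section{Explicit Asymptotics and Examples}\label{s:cons}

\subsection{Consequences of Theorem~\ref{t:main}}
If $\bbE[X]=0$, Taylor's formula gives
\begin{equation}\label{e:taylor}
\rho H(\theta)=(1-\theta)\,\bbE\Big[X^2\int_0^1(1-y)(1+yX)^{\theta-2}\dd y\Big].
\end{equation}
By Proposition~\ref{p:zeta}(i), proved below, the choice $p=1$ is always allowed.

\begin{proof}[Proof of Theorems~\ref{t:cop} and~\ref{t:pin}]
For $\eta=\beta\omega-\Lambda(\beta)$, we have $(W-1)/\beta\to\omega$ in $L^2$. So \eqref{e:B} holds with $p=1$ if $\ell\asymp(\rho\beta)^{-2}$. The integral in \eqref{e:taylor} is bounded and tends to $\frac12$ in probability, uniformly in $\theta\in[0,1]$. Thus
\[
h_c=\tfrac12(1-\zeta_\ell)\rho\beta^2+o(\rho\beta^2).
\]
This is Theorem~\ref{t:pin}. For Theorem~\ref{t:cop}, change the sign of $\omega$, take $\beta=2\lambda$ and $\rho=\frac12$, and divide by $2\lambda$.
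\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:norm}]
For a fixed law, $v_\ell:=\bbE[X^2\wedge|X|]$ is non-increasing in $\ell$ and bounded below by a positive multiple of $\rho^2$. So the integer $\ell$ exists. It tends to infinity, because $v_\ell\le\bbE|W-1|=2\bbE(1-W)_+\le2\bbE|\eta|$. By minimality, $\ell v_\ell\to1$. Since $|\bbE[X\wedge1]|=\bbE(X-1)_+\le v_\ell$, condition \eqref{e:B} holds with $p=1$. Finally, \eqref{e:taylor} gives $\rho H(\theta)\ge c\,v_\ell$ for $\theta\le\frac34$. So the error term in Theorem~\ref{t:main} is $o(H(\zeta_\ell))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:stable}]
Put $y=\rho\beta$, so that $X=y\omega$ and $\ell y^\gamma\to1$. We have $\bbE|\eta|\to0$ by dominated convergence. The tail bound on $\omega$ gives \eqref{e:B} for any $p\in(\zeta,\gamma\wedge1)$. Let $\iota=\ind_{\{\gamma>1\}}$. The negative values of $\omega$ contribute $O(y^{1+\iota})$ to $\bbE[f_\theta(X)-\iota X]$. Hence
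\[
-\rho H(\theta)=\int_0^\infty\big((1+x)^{\theta-1}-\iota\big)\,\bbP(y\omega>x)\dd x+o(y^\gamma).
\]
By dominated convergence,
\[
-\frac{\rho H(\zeta_\ell)}{y^\gamma}\to\int_0^\infty\big((1+x)^{\zeta-1}-\iota\big)x^{-\gamma}\dd x=\frac{\Gamma(1-\gamma)\Gamma(\gamma-\zeta)}{\Gamma(1-\zeta)} .
\]
This is a Beta integral, after one integration by parts if $\gamma>1$.

For the last assertion, fix $\beta$, $h$ and $a\in(1+\alpha,1/\gamma)$. Let $T$ be the first $n\in(N,2N]$ with $W_n\ge N^a$, and let $T=2N$ if there is none. In the first case, $Z_T\ge K(T)e^hN^a=N^{a-1-\alpha+o(1)}$. The second case has probability at most $\exp(-cN^{1-a\gamma})$, and then $Z_T\ge\oK(2N)$. So $\bbE\log Z_T\to\infty$ as $N\to\infty$. Lemma~\ref{l:crit}, which only uses the integrability of $\eta$, gives $\f(h)>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:zeta}}
(i) We have $\alpha\ge1$ because $\oK(n)\le m(n)/n$. H\"older's inequality on the ranges $2^i\le j<2^{i+1}$ gives
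\[
\sum_{j\ge1}w_j^\theta\le\sum_{i\ge0}2^{i(1-\theta)}\Big(\frac{\ell\,\oK(2^i\ell)}{m(\ell)}\Big)^\theta .
\]
For $a<\alpha$, the last ratio is $o(1)\,2^{-ia}$, uniformly in $i$. This follows from \eqref{e:tail} and Potter's bound if $\alpha=1$, and from Markov's inequality if $\alpha>1$. So the sum tends to $0$ for $\theta>\frac1{1+\alpha}$.

\smallskip
(ii) For $j\ell<n\le(j+1)\ell$ we have $K(n)\le w_j$. Hence $\sum_{n>\ell}K(n)^\theta\le\ell\sum_{j\ge1}w_j^\theta$, and it suffices to show that $\sum_nK(n)^\theta=\infty$ for $\theta<\frac1{1+\alpha}$. This is clear in the first case.

In the other two cases, $K(n)\le K(2i)$ whenever $2\le2i\le n$. Indeed, for a reversible chain, the spectral theorem for the killed transition operator gives $K(n)=\int_{[-1,1]}x^{n-2}\,\nu(\mathrm dx)$ for $n\ge2$, with $\nu$ a positive measure. If $\sum_nK(n)^\theta<\infty$, it follows that $K(n)=O(n^{-1/\theta})$, and hence $1+\alpha\ge1/\theta$.

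\smallskip
(iii) The tail asymptotics follow by summation. Let $J=\ell^{1/(b-1)}$. The interval $(j\ell,(j+1)\ell]$ contains $x_j+O(1)$ atoms of $K$, where $x_j\asymp(J/j)^{1-1/b}$. Each has mass $\asymp(j\ell)^{-\alpha-1/b}$. Therefore $w_j\le C\ell^{1-\alpha}j^{-1-\alpha}$ for $j\le J$, with a matching lower bound for $j\le cJ$. For $\frac1{1+b\alpha}<\theta<\frac1{1+\alpha}$, we get
\[
\sum_{j\le J}w_j^\theta\asymp J^{1-\theta(2+b(\alpha-1))},\qquad
\sum_{j>J}w_j^\theta\le C\ell^\theta\sum_{k>J}k^{-\theta(1+b\alpha)}\le CJ^{1-\theta(2+b(\alpha-1))} .
\]
The exponent changes sign at $\theta=\frac1{2+b(\alpha-1)}$, which lies in this range.

\smallskip
(iv) Let $\ell_k=2^{4^k}$. Put $K(j\ell_k)=(k^24^k\ell_k)^{-1}$ for $k\ge1$ and $2\le j\le2^k$, and give the remaining mass to $1$. The mean is finite. For $\ell=\ell_k$, at least $2^k-1$ of the $w_j$ exceed $c\,k^{-2}4^{-k}$. So $\sum_jw_j^\theta\to\infty$ for every $\theta<\frac12$. For $\ell=\ell_k^2$, we have $\sum_jw_j^\theta\le\sum_{i>k}2^i\ell_i^{-\theta/2}\to0$ for every $\theta>0$.\qed

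\subsection{Proof of Proposition~\ref{p:counter}}
We construct $K$ with atoms $K(n_k)=p_k\le2^{-k-1}$, where $1<n_1<n_2<\cdots$, and with the remaining mass at $1$. Suppose that $p_1,\dots,p_k$ and $n_1,\dots,n_{k-1}$ have been chosen. Call an excursion \emph{long} if its length is $n_i$ for some $i\ge k$, and \emph{short} otherwise. On short lengths, $K$ is bounded by the kernel $K_0$ with $K_0(1)=1-p_1-\dots-p_k$ and $K_0(n_i)=p_i$ for $i<k$. This kernel has mass $1-p_k$.

Let $\theta=1/(k+2)$, $\eta=-2\lambda\omega-\Lambda(-2\lambda)$ and $h=2(1-2\theta)\lambda^2$. Then $r:=\bbE[(e^hW)^\theta]=\exp(-2\theta^2\lambda^2+o(\lambda^2))$. Fix $\lambda=\lambda_k\le1/k$ so small that
\[
r<1\qquad\text{and}\qquad1-\sum_nK_0(n)e^{2hn}\ge\tfrac23p_k .
\]
Fix also $R\in\mathbb N$ such that $(\frac34)^{R\theta}/(1-e^{-\theta h})\le\frac12$.

Cut each path after every $R$-th long excursion. Let $A_n$ be the partition function of one complete piece of length $n$. We bound $\sum_n\bbE[A_n^\theta]$ in two parts.

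First consider the pieces in which all $R$ long excursions are positive and have length $n_k$. Those whose short excursions have total length $x$ have mean weight at most $(\frac{p_k}2)^R(\frac3{2p_k})^Re^{-hx}$. By Jensen's inequality and the choice of $R$, these pieces contribute at most $\frac12$.

Split the other pieces according to the lengths and signs of the long excursions, and the lengths of the $R$ runs of short excursions. After summation over its length, each run contributes at most $C_1=(\frac3{2p_k})^\theta/(1-e^{-\theta h})$. So these pieces contribute at most
\[
C_1^R\big((1+\eps)^R-1\big),\qquad\eps=r^{n_k}+2\sum_{i>k}p_i^\theta .
\]
This is at most $\frac14$ if $n_k$ is large and the later $p_i$ are small. Each $p_i$ receives only finitely many such constraints, so the induction can proceed.

Thus $\sum_n\bbE[A_n^\theta]\le\frac34$. The same splitting shows that the corresponding sum for the last, incomplete piece is finite. Hence $\sup_N\bbE[(Z_N^\rc)^\theta]<\infty$ and $\f(h)\le0$. This means that $h_c^{\rm cop}(\lambda_k)/\lambda_k\ge1-\frac2{k+2}$. By Theorem~\ref{t:cop}, this $K$ cannot satisfy \eqref{e:A}.\qed

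\begin{thebibliography}{99}

\bibitem{AZ} K.~S. Alexander, N. Zygouras, \textit{Quenched and annealed critical points in polymer pinning models}, Comm. Math. Phys. 291 (2009), 659--689.

\bibitem{BCPSZ} Q. Berger, F. Caravenna, J. Poisat, R. Sun, N. Zygouras, \textit{The critical curves of the random pinning and copolymer models at weak coupling}, Comm. Math. Phys. 326 (2014), 507--530; arXiv:1301.5308.

\bibitem{BL} Q. Berger, H. Lacoin, \textit{Pinning on a defect line: characterization of marginal disorder relevance and sharp asymptotics for the critical point shift}, J. Inst. Math. Jussieu 17 (2018); arXiv:1503.07315.

\bibitem{BP} Q. Berger, J. Poisat, \textit{On the critical curves of the pinning and copolymer models in correlated Gaussian environment}, Electron. J. Probab. 20 (2015); arXiv:1404.5939.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, J.~L. Teugels, \textit{Regular Variation}, Cambridge University Press (1987).

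\bibitem{BG} T. Bodineau, G. Giacomin, \textit{On the localization transition of random copolymers near selective interfaces}, J. Stat. Phys. 117 (2004), 801--818.

\bibitem{BdH} E. Bolthausen, F. den Hollander, \textit{Localization transition for a polymer near an interface}, Ann. Probab. 25 (1997), 1334--1366.

\bibitem{BdHO} E. Bolthausen, F. den Hollander, A.~A. Opoku, \textit{A copolymer near a selective interface: variational characterization of the free energy}, Ann. Probab. 43 (2015); arXiv:1110.1315.

\bibitem{CG} F. Caravenna, G. Giacomin, \textit{The weak coupling limit of disordered copolymer models}, Ann. Probab. 38 (2010), 2322--2378.

\bibitem{CGG} F. Caravenna, G. Giacomin, M. Gubinelli, \textit{A numerical approach to copolymers at selective interfaces}, J. Stat. Phys. 122 (2006), 799--832.

\bibitem{CdH} F. Caravenna, F. den Hollander, \textit{A general smoothing inequality for disordered polymers}, Electron. Commun. Probab. 18 (2013), no.~76.

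\bibitem{CTT} F. Caravenna, F.~L. Toninelli, N. Torri, \textit{Universality for the pinning model in the weak coupling regime}, Ann. Probab. 45 (2017); arXiv:1505.04927.

\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin, F.~L. Toninelli, \textit{Fractional moment bounds and disorder relevance for pinning models}, Comm. Math. Phys. 287 (2009), 867--887.

\bibitem{G} G. Giacomin, \textit{Random Polymer Models}, Imperial College Press (2007).

\bibitem{GL} G. Giacomin, H. Lacoin, \textit{Disorder and wetting transition: the pinned harmonic crystal in dimension three or larger}, Ann. Appl. Probab. 28 (2018).

\bibitem{GLT} G. Giacomin, H. Lacoin, F.~L. Toninelli, \textit{Marginal relevance of disorder for pinning models}, Comm. Pure Appl. Math. 63 (2010), 233--265.

\bibitem{GT} G. Giacomin, F.~L. Toninelli, \textit{Smoothing effect of quenched disorder on polymer depinning transitions}, Comm. Math. Phys. 266 (2006), 1--16.

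\bibitem{dH} F. den Hollander, \textit{Random Polymers}, Lecture Notes in Mathematics 1974, Springer (2009).

\bibitem{LS} H. Lacoin, J. Sohier, \textit{Disorder relevance without Harris criterion: the case of pinning model with $\gamma$-stable environment}, Electron. J. Probab. 22 (2017); arXiv:1610.06786.

\bibitem{T08} F.~L. Toninelli, \textit{Disordered pinning models and copolymers: beyond annealed bounds}, Ann. Appl. Probab. 18 (2008), 1569--1587.

\bibitem{T09} F.~L. Toninelli, \textit{Coarse graining, fractional moments and the critical slope of random copolymers}, Electron. J. Probab. 14 (2009), 531--547.

\bibitem{U} K. Uchiyama, \textit{A renewal theorem for relatively stable variables}, Bull. Lond. Math. Soc. 52 (2020).

\end{thebibliography}

\end{document}
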